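\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{quest}[theo]{Question}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{exem}[theo]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Rey}{Rey}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Emb}{Emb}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HHb}{\overline{\mathrm{HH}}{}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\n}{\mathfrak{n}}

\title{\sc Block cohomology and derived equivalences}
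\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the derived invariance of the cohomology algebra of a block over an algebraically closed field of odd characteristic $p$. We prove it for blocks of \textit{$p$-solvable groups} and for blocks whose defect groups are \textit{normal} or \textit{of exponent $p$}. In these cases block cohomology is the quotient of Hochschild cohomology by the annihilator of the Reynolds ideal. For arbitrary blocks, we show that block cohomology is an algebra retract of Hochschild cohomology, and that it is a derived invariant up to embedded components.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $k$ be an algebraically closed field of characteristic $p$ and $G$ a finite group. A block $B$ of $kG$ has a defect group $P$ and a fusion system $\F$ on $P$. The \textit{block cohomology} $H^*(B)$, introduced by Linckelmann \cite{Lin99}, is the algebra of $\F$-stable elements of $H^*(P,k)$. For the principal block it is $H^*(G,k)$.

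These invariants are defined in terms of $G$, and a basic problem of block theory is to decide which of them can be recovered from the algebra $B$ (see \cite{NS}). The defect group itself cannot, at least for $p=2$ \cite{GMR}. For cohomology the problem reads as follows.

\begin{quest}\label{mainq}
Do derived equivalent blocks have isomorphic cohomology algebras?
\end{quest}

To our knowledge this is open even for Morita equivalences. Two general facts are known:
\begin{itemize}
\item Basic Morita and Rickard equivalences preserve the fusion system \cite{Puig}, hence block cohomology. Being basic is a condition which refers to the groups, and an equivalence over $k$ need not satisfy it.
\item There is an embedding $\iota:H^*(B)\to\HH^*(B)$ into Hochschild cohomology \cite{Lin99}. After work of Pakianathan and Witherspoon \cite{PW}, Linckelmann proved that $\iota$ is an isomorphism modulo nilpotent elements \cite{Lin10}. So the reduced quotient of $H^*(B)$ is a derived invariant.
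\end{itemize}

The reduced quotient forgets a great deal. For odd $p$ it has no class of odd degree, and it does not control the dimensions of the spaces $H^n(B)$. This paper is about recovering the nilpotent classes. One difficulty is that a non-principal block has no trivial module, so there is no obvious object whose self-extensions compute $H^*(B)$.

\subsection{Overview of the paper}

We propose the following intrinsic substitute for block cohomology.

\begin{defi}
Let $\Rey(B)=Z(B)\cap\mathrm{soc}(B)\subset\HH^0(B)$ be the Reynolds ideal of $B$. The \textbf{Reynolds quotient} of $\HH^*(B)$ is the graded algebra
\[
\HHb^*(B)=\HH^*(B)/\Ann(\Rey(B)).
\]
\end{defi}

It is a derived invariant, by results of Rickard and Zimmermann. Section 2 describes it by means of traces on $B$-modules. In section 3 we compare it with block cohomology:

\begin{theo}[see Theorem \ref{retraction}]
Let $p$ be odd and let $B$ be any block. There is a homomorphism of graded algebras $\rho:\HH^*(B)\to H^*(B)$ such that $\rho\circ\iota=\mathrm{id}$. It factors through $\HHb^*(B)$.
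\end{theo}

The map $\rho$ comes from the normalized trace on a module of dimension prime to $p$. This way of splitting off cohomology is classical in modular representation theory \cite{BC}, and Abuaf uses the same splitting, on objects of non-zero rank, to isolate the homological unit of a derived category \cite{Abuaf}. What we have to prove is that the result is multiplicative and does not depend on the module.

For a finitely generated graded-commutative algebra $A$, let $\Emb(A)$ be the ideal of elements killed by some homogeneous element lying in no minimal prime. It is zero when $A$ has no embedded primes, for instance when $A$ is Cohen--Macaulay.

\begin{theo}[see Theorem \ref{unmixed}]
Let $p$ be odd and let $B$, $B'$ be derived equivalent blocks of arbitrary finite groups. There is an isomorphism of graded algebras
\[
H^*(B)/\Emb(H^*(B))\simeq H^*(B')/\Emb(H^*(B')).
\]
\end{theo}

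The last two sections deal with the embedded part. They give our main result:

\begin{theo}[see Theorems \ref{solvable} and \ref{exponent}]\label{main}
Let $p$ be odd and let $B$ be a block of $kG$ with defect group $P$. Assume one of the following:
\begin{itemize}
\item $G$ is $p$-solvable,
\item $P$ is normal in $G$,
\item $P$ has exponent $p$.
\end{itemize}
Then $\rho$ induces an isomorphism $\HHb^*(B)\simeq H^*(B)$. In particular, two derived equivalent blocks, each satisfying one of these conditions, have isomorphic cohomology algebras.
\end{theo}

Nothing is assumed about the equivalence beyond $k$-linearity, and the classification of finite simple groups is not used. We do not answer Question \ref{mainq} in full. The embedded part remains open for general blocks (see Conjecture \ref{conj}). So does the prime $2$, for which the isomorphism of Theorem \ref{main} is false (Example \ref{two}).

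\section{Traces on Hochschild cohomology}

In this section $p$ is any prime. Our reference for block theory is \cite{Lin18}, and all modules are finite dimensional.

\subsection{Definitions and motivations}

We write $H^*(Q)=H^*(Q,k)$, and $\res$, $\tr$ for restriction and transfer. If $Q$ acts on a set $X$, then $[X]_Q$ is a set of orbit representatives. Groups act on $G$ and $kG$ by conjugation, and $g^u=u^{-1}gu$.

We identify the algebra $\HH^*(B)$ with $H^*(G,B)\subset H^*(G,kG)$ \cite{SW}. Let $Q\le G$ and $y\in H^*(Q,kG)$. Restricting to $C_Q(g)$ and taking the coefficient of $g$ gives the \textit{component} $y_g\in H^*(C_Q(g))$. By Shapiro's lemma,
\begin{equation}\label{shapiro}
y=\sum_{g\in[G]_Q}\tr_{C_Q(g)}^Q(y_g\cdot g).
\end{equation}

Fix a maximal Brauer pair $(P,e_P)$ of $B$. For $Q\le P$, let $e_Q$ be the block idempotent of $kC_G(Q)$ with $(Q,e_Q)\le(P,e_P)$. The isomorphisms of $\F$ are the conjugations in $G$ between these pairs. Let $i\in B^P$ be a source idempotent with $\Br_P(i)e_P\neq0$. We use three standard facts \cite[Chapters 6 and 8]{Lin18}:
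\begin{enumerate}
\item[(S1)] $\Br_Q(i)\in kC_G(Q)e_Q$ for all $Q\le P$,
\item[(S2)] $\Tr_P^G(i)$ is invertible in $Z(B)$,
\item[(S3)] $\dim(iBi)/|P|$ is prime to $p$.
\end{enumerate}
For $x\in\HH^*(B)$ we have $\tr_P^G(i\res_Px)=\Tr_P^G(i)x$. By (S2), the map $x\mapsto i\res_Px$ is injective, and every $x$ is a transfer from $P$. By (S3), the module $M_0=Bi\otimes_{kP}k$ is such that $\dim(iM_0)$ is prime to $p$.

We need Linckelmann's embedding in the following form.

\begin{lem}[\cite{Lin99}]\label{iota}
For $\zeta\in H^*(B)$, put $\iota(\zeta)=\Tr_P^G(i)^{-1}\tr_P^G(\zeta\cdot i)$. Then $i\res_P\iota(\zeta)=\zeta\cdot i$, and $\iota$ is a homomorphism of graded algebras.
\end{lem}

\begin{proof}
Put $P_t=P\cap{}^tP$. The Mackey formula gives
\[
i\res_P\tr_P^G(\zeta\cdot i)=\sum_{t\in P\backslash G/P}\tr_{P_t}^P({}^t\zeta\cdot i\,{}^ti).
\]
The $kP_t$-module $i\,kG\,{}^ti$ is a summand of $kG$, so it has a permutation basis. If $S$ is the stabilizer of a basis vector, then $\Br_S(i)\,kC_G(S)\Br_S({}^ti)\neq0$. By (S1), conjugation by $t$ is an isomorphism $S^t\to S$ in $\F$, so $\zeta$ and ${}^t\zeta$ agree on $S$. Since $i\,{}^ti$ is a linear combination of orbit sums, the projection formula allows us to replace ${}^t\zeta$ by $\zeta$. The sum becomes $\zeta\cdot i\Tr_P^G(i)$, which is the first assertion. The second follows from the injectivity of $x\mapsto i\res_Px$.
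\end{proof}

\begin{defi}
Let $M$ be a $B$-module and $\tau_M:kG\to k$ its trace function. Let $Q\le G$ and $a\in(kG)^Q$. The \textbf{trace of $x\in\HH^*(B)$ against $a$} is
\[
T_M^Q(a,x)=(\tau_M)_*(a\res_Qx)\in H^*(Q).
\]
\end{defi}

These traces are compatible with restriction in $Q$. Here is their relation with the Reynolds ideal. For the usual symmetrizing form, $\Rey(B)$ is the orthogonal of $[B,B]+J(B)$. It is therefore spanned by the elements $z_M=\sum_g\tau_M(g^{-1})g$. The coefficient of $g$ in $z_Mw$ is $\tau_M(g^{-1}w)$, and so
\begin{equation}\label{components}
(z_Mx)_g=T_M^{C_G(g)}(g^{-1},x),\qquad
\bigl(i\res_P(z_Mx)\bigr)_g=T_M^{C_P(g)}(g^{-1}i,x).
\end{equation}

\begin{prop}[\cite{Ric,Zim}]\label{invariant}
If $B$ and $B'$ are derived equivalent, then $\HHb^*(B)\simeq\HHb^*(B')$ as graded algebras.
\end{prop}

\begin{proof}
By \cite{Ric}, there is an equivalence given by a two-sided tilting complex, and it induces an isomorphism of graded algebras $\HH^*(B)\simeq\HH^*(B')$. By \cite{Zim}, the induced isomorphism of centres matches the K\"ulshammer ideals. Their intersection is the Reynolds ideal.
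\end{proof}

\subsection{Traces and transfers}

We use the following remark repeatedly. If $R<S\le Q$ are $p$-groups, then $\tr_R^S\res_R^S=[S:R]=0$. Hence
\begin{equation}\label{vanish}
\tr_R^Q(\xi)=0\quad\text{whenever $\xi\in H^*(R)$ extends to a subgroup $S$ with $R<S\le Q$.}
\end{equation}
In particular $\tr_R^Q=0$ if some element of order $p$ of $Q\setminus R$ centralizes $R$.

Let $R$ be a $p$-subgroup of $G$ and $\kappa$ a conjugacy class of $C_G(R)$. For $x\in\HH^*(B)$, the restriction of $x_g$ to $R$ is the same for all $g\in\kappa$. We denote it by $x_\kappa$.

\begin{defi}
For a $p$-subgroup $Q$ of $G$, let $\PP(Q)$ be the set of pairs $(R,\kappa)$ as above such that $R\le Q$ and $C_Q(g)=R$ for \textbf{all} $g\in\kappa$. We write $Q_\kappa$ for the stabilizer of such a pair in $Q$, and $U_\kappa=Q_\kappa/R$.
\end{defi}

Note that $U_\kappa$ acts freely on $\kappa$.

\begin{lem}\label{expansion}
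For a $p$-subgroup $Q$ of $G$ and $a\in(kG)^Q$, we have
\[
T_M^Q(a,x)=\sum_{(R,\kappa)\in[\PP(Q)]_Q}c_M(a,\kappa)\tr_R^Q(x_\kappa),
\qquad c_M(a,\kappa)=\sum_{g\in[\kappa]_{U_\kappa}}\tau_M(ag).
\]
\end{lem}

\begin{proof}
By \eqref{shapiro}, $T_M^Q(a,x)$ is the sum over $g\in[G]_Q$ of $\tau_M(ag)\tr_R^Q(x_\kappa)$, where $R=C_Q(g)$ and $\kappa$ is the class of $g$ in $C_G(R)$. If $C_Q(g')>R$ for some $g'\in\kappa$, then $x_\kappa$ extends to $C_Q(g')$ and the term vanishes by \eqref{vanish}. We group the other terms according to the $Q$-orbit of $(R,\kappa)$.
\end{proof}

All our results come from showing, in various situations, that $c_M(a,\kappa)$ is a fixed multiple of $\tau_M(a)$ whenever the transfer next to it is non-zero.

\section{A retraction onto block cohomology}

From now on $p$ is odd, except in Example \ref{two}.

\subsection{$\Omega$-centric subgroups}

\begin{defi}
A subgroup $R\le P$ is \textbf{$\Omega$-centric} if every $\F$-conjugate $R'$ of $R$ contains all the elements of order $p$ of $C_P(R')$. For $Q\le P$, we put
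\[
\n(Q)=\sum_{R\le Q,\ R\text{ not $\Omega$-centric}}\tr_R^Q H^*(R).
\]
\end{defi}

Overgroups and $\F$-conjugates of $\Omega$-centric subgroups are $\Omega$-centric. By the projection and Mackey formulas, the $\n(Q)$ are ideals, and they are preserved by restrictions, transfers and the isomorphisms of $\F$.

\begin{lem}\label{nilpotent}
If $R$ is $\Omega$-centric, then the block $e_R$ of $kC_G(R)$ is nilpotent.
\end{lem}

\begin{proof}
We may assume that $R$ is fully $\F$-centralized. Then $e_R$ has defect group $C_P(R)$ and fusion system $C_\F(R)$. An automorphism of $S\le C_P(R)$ in this system fixes $S\cap R$ pointwise, hence all elements of order $p$ of $S$. As $p$ is odd, it has $p$-power order \cite[Theorem 5.3.10]{Gor}. Thus all automorphism groups in $C_\F(R)$ are $p$-groups, which is the definition of nilpotency.
\end{proof}

\begin{lem}\label{projection}
We have $H^*(B)\cap\n(P)=0$. Moreover, let $\xi\in H^*(P)$ satisfy $\varphi^*\xi\equiv\res_Q\xi$ modulo $\n(Q)$ for all $Q\le P$ and all $\varphi:Q\to P$ in $\F$. Then $\xi\in H^*(B)+\n(P)$.
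\end{lem}

\begin{proof}
By \cite[Proposition 5.5]{BLO}, there is a $(P,P)$-biset $X$ which is $\F$-stable on the left, whose orbits are given by morphisms $\varphi_j:Q_j\to P$ of $\F$, and such that $\sum_j[P:Q_j]\equiv1$ modulo $p$. Replacing $X$ by $X\times_PX^{\mathrm{op}}$, we may assume that it is stable on both sides. Let $\pi=\sum_j\tr_{Q_j}^P\varphi_j^*$ be the induced operator on $H^*(P)$. It is the identity on $H^*(B)$. The two stability conditions say that its image is $H^*(B)$, and that $\pi\tr_R^P\varphi^*=\pi\tr_{R'}^P$ for every isomorphism $\varphi:R\to R'$ in $\F$.

If $R$ is not $\Omega$-centric, then $\tr_{R'}^P=0$ for some $\F$-conjugate $R'$, by \eqref{vanish}. So $\pi$ kills $\n(P)$, which gives the first assertion. For the second, $\pi(\xi)\equiv\sum_j[P:Q_j]\,\xi=\xi$ modulo $\n(P)$.
\end{proof}

Let $\OO$ be a sufficiently large complete discrete valuation ring of characteristic $0$ with residue field $k$. By Brou\'e and Puig \cite{BP}, a nilpotent block with defect group $D$ has a unique simple module $V$. The ordinary characters lifting $V$ exist, and the linear characters $\lambda$ of $D$ permute them simply transitively through $\psi\mapsto\lambda*\psi$. Let $\sigma$ be the Galois automorphism which inverts roots of unity of $p$-power order and fixes those of order prime to $p$. It permutes the lifts, and $(\lambda*\psi)^\sigma=\lambda^{-1}*\psi^\sigma$. Since $|D|$ is odd, exactly one lift is fixed by $\sigma$. We call it the \textit{canonical lift}.

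For $Q\le P$, put
\[
I(Q)=\{a\in(kG)^Q:\ \Br_R(a)\in kC_G(R)e_R\text{ for all }R\le Q\}.
\]
This is a two-sided ideal of $(kG)^Q$, and it contains $i$ by (S1). We write $\kappa^+$ for a class sum and $\omega$ for central characters.

\begin{lem}\label{coefficient}
Let $Q\le P$ and $(R,\kappa)\in\PP(Q)$. Assume that $U_\kappa=1$ or that $e_R$ is nilpotent. There is $\theta_\kappa\in k$ such that
\[
c_M(a,\kappa)=\theta_\kappa\,\tau_M(a)
\]
for all $B$-modules $M$ and all $a\in I(Q)$. It depends only on $|U_\kappa|$ and on the $G$-conjugacy class of $(R,e_R,\kappa)$.
\end{lem}

\begin{proof}
Let $C=C_G(R)$ and $a'=\Br_R(a)\in kCe_R$. For $g\in C$, the function $w\mapsto\tau_M(wg)$ is $R$-invariant, so it kills the sums over non-trivial $R$-orbits. Hence $\tau_M(ag)=\tau_M(a'g)$, and this can be computed on the composition factors of the $kC$-module $e_RM$.

If $U_\kappa=1$, then $c_M(a,\kappa)=\tau_M(a'\kappa^+)$. The element $\kappa^+$ acts on all these composition factors by the same scalar $\theta_\kappa=\omega_{e_R}(\kappa^+)$.

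Assume that $e_R$ is nilpotent, with simple module $V$ and canonical lift $\psi$. Then $\tau_M(a'g)=m\,\tau_V(a'g)$, where $m$ is the length of $e_RM$. The group $Q_\kappa$ fixes $e_R$, hence $\psi$. It also fixes $a'$, which we lift to a $Q_\kappa$-fixed element $\hat a\in\OO C$. The function $g\mapsto\psi(\hat ag)$ is constant on the $U_\kappa$-orbits in $\kappa$, and these orbits are free. So
\[
\sum_{g\in[\kappa]_{U_\kappa}}\psi(\hat ag)=\frac{\psi(\hat a\kappa^+)}{|U_\kappa|}=\psi(\hat a)\,\frac{\omega_\psi(\kappa^+)}{|U_\kappa|}.
\]
For $a=i$ the number $\psi(\hat a)$ is a unit, because $\tau_{M_0}(i)\neq0$. Therefore $\omega_\psi(\kappa^+)/|U_\kappa|$ lies in $\OO$. We take for $\theta_\kappa$ its image in $k$, and reduce the displayed identity.
\end{proof}

\subsection{Construction of the retraction}

\begin{theo}\label{retraction}
There is a unique map $\rho:\HH^*(B)\to H^*(B)$ such that
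\begin{equation}\label{key}
T_M^Q(a,x)\equiv\tau_M(a)\res_Q\rho(x)\pmod{\n(Q)}
\end{equation}
for all $B$-modules $M$, all $Q\le P$ and all $a\in I(Q)$. It is a homomorphism of graded algebras, it satisfies $\rho\circ\iota=\mathrm{id}$, and it vanishes on $\Ann(\Rey(B))$.
\end{theo}

We denote by $\bar\rho:\HHb^*(B)\to H^*(B)$ the induced surjection.

\begin{proof}
Let $\lambda_Q(x)=\sum\theta_\kappa\tr_R^Q(x_\kappa)$, the sum being over the $(R,\kappa)\in[\PP(Q)]_Q$ for which $R$ is $\Omega$-centric. Lemmas \ref{expansion}, \ref{nilpotent} and \ref{coefficient} give
\[
T_M^Q(a,x)\equiv\tau_M(a)\lambda_Q(x)\pmod{\n(Q)}.
\]
Taking $M=M_0$ and $a=i$, we find $\res_Q\lambda_P(x)\equiv\lambda_Q(x)$.

An isomorphism $\varphi:Q\to Q'$ in $\F$ is conjugation by an element of $G$ which sends $e_R$ to $e_{\varphi(R)}$ for all $R\le Q$. It follows that $\varphi^*\lambda_{Q'}(x)=\lambda_Q(x)$. So Lemma \ref{projection} applies to $\lambda_P(x)$, which is congruent modulo $\n(P)$ to a unique element $\rho(x)$ of $H^*(B)$. This gives existence and uniqueness, and $\rho$ is linear and preserves degrees. By Lemma \ref{iota}, $T^P_{M_0}(i,\iota(\zeta))=\tau_{M_0}(i)\zeta$, so that $\rho\circ\iota=\mathrm{id}$.

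Let $x,y\in\HH^*(B)$. We expand $\res_Py$ by \eqref{shapiro}, and apply \eqref{key} to the elements $ig\in I(C_P(g))$. Omitting restrictions, we get modulo $\n(P)$:
\begin{align*}
T_{M_0}^P(i,yx)&=\sum_{g\in[G]_P}\tr_{C_P(g)}^P\bigl(y_g\cdot T_{M_0}^{C_P(g)}(ig,x)\bigr)\\
&\equiv\sum_{g\in[G]_P}\tau_{M_0}(ig)\tr_{C_P(g)}^P(y_g)\cdot\rho(x)
=T_{M_0}^P(i,y)\,\rho(x).
\end{align*}
Hence $\rho(yx)-\rho(y)\rho(x)$ lies in $H^*(B)\cap\n(P)=0$.

Finally, if $z_{M_0}x=0$, then $T_{M_0}^P(i,x)=0$ by \eqref{components}, and so $\rho(x)=0$.
\end{proof}

\subsection{Derived invariance up to embedded components}

The ideals $\n(Q)$ are supported away from the generic points of the cohomology variety. This bounds the kernel of $\bar\rho$.

\begin{prop}\label{kernel}
The kernel of $\bar\rho$ consists of nilpotent elements. It is killed by $\iota(\zeta)$, for some homogeneous $\zeta\in H^*(B)$ lying in no minimal prime.
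\end{prop}

\begin{proof}
Let $x\in\ker\rho$. By \cite{Lin10}, we can write $x=\iota(\xi)+n$ with $n$ nilpotent. Then $\xi=-\rho(n)$ is nilpotent, and so is $x$.

For the second assertion we may assume $P\ne1$. Call an elementary abelian subgroup $E\le P$ \textit{maximal} if none of its $\F$-conjugates lies in a larger one. Such a subgroup is $\Omega$-centric. Let $\mathfrak p_E\subset H^*(B)$ be the prime of classes with nilpotent restriction to $E$. By the Quillen stratification of block varieties \cite{Lin02}, every minimal prime is some $\mathfrak p_E$, and $\mathfrak p_E$ is minimal if and only if $E$ is maximal. By prime avoidance, there is a homogeneous $\zeta$ lying in no minimal prime and in all the $\mathfrak p_E$ with $E$ not maximal.

A subgroup $R$ which is not $\Omega$-centric contains no maximal $E$. So $\res_R\zeta$ is nilpotent, by Quillen's theorem \cite{Qui}. After replacing $\zeta$ by a power, all these restrictions vanish, and $\res_Q\zeta$ kills $\n(Q)$ for all $Q$.

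By \eqref{components} and \eqref{key}, the component of $i\res_P(z_Mx)$ at $g$ lies in $\n(C_P(g))$. Lemma \ref{iota} and \eqref{shapiro} now give
\[
i\res_P(\iota(\zeta)z_Mx)=\zeta\cdot i\res_P(z_Mx)=0.
\]
Thus $\iota(\zeta)x$ annihilates every $z_M$.
\end{proof}

\begin{theo}\label{unmixed}
For any block $B$, the map $\bar\rho$ induces an isomorphism
\[
\HHb^*(B)/\Emb(\HHb^*(B))\simeq H^*(B)/\Emb(H^*(B)).
\]
In particular, the graded algebra on the right is a derived invariant.
\end{theo}

\begin{proof}
Call a homogeneous element \textit{generic} if it lies in no minimal prime. As $\bar\rho$ is surjective with nil kernel, $s$ is generic if and only if $\bar\rho(s)$ is. So $\bar\rho$ maps $\Emb(\HHb^*(B))$ into $\Emb(H^*(B))$.

Conversely, assume that $s\bar\rho(x)=0$ with $s\in H^*(B)$ generic. Then $\iota(s)x\in\ker\bar\rho$. With $\zeta$ as in Proposition \ref{kernel}, the generic element $\iota(\zeta s)$ kills $x$. This proves the isomorphism, and Proposition \ref{invariant} gives the invariance.
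\end{proof}

\section{Blocks of $p$-solvable groups}

In this section we remove the error term from \eqref{key} when there is a large normal $p$-subgroup.

\subsection{Twisted group algebras of constrained groups}

Let $L$ be a finite group with $C_L(O_p(L))\le O_p(L)$. In this subsection, $G$ is a central extension of $L$ by a $p'$-group $Z$, and $O=O_p(G)$. Then $C_G(O)=Z\times Z(O)$.

Block idempotents are supported on $C_G(O)$. So the blocks of $kG$ are the algebras $B=kGe_\alpha$, where $e_\alpha\in kZ$ is the idempotent of a character $\alpha:Z\to k^\times$. Every twisted group algebra of $L$ over $k$ is such a block, for a suitable $G$. If $P$ is a Sylow $p$-subgroup of $G$, the $B$-module $M_1=\mathrm{Ind}_{P\times Z}^G(\alpha)$ has dimension prime to $p$. Hence $P$ is a defect group of $B$.

The following lemma is the main step.

\begin{lem}\label{group}
Let $Q$ be a $p$-subgroup of $G$ and $x\in\HH^*(B)$. Let $(R,\kappa)\in\PP(Q)$ be such that $\tr_R^Q(x_\kappa)\ne0$, and put $K=C_O(R)$. Let $g\in\kappa$ be an element whose $K$-orbit is contained in its $Q_\kappa$-orbit. Then the $p'$-part $g_{p'}$ of $g$ lies in $Z$, and its $p$-part lies in $O_p(\langle g,h\rangle)$ for every $h\in C_G(Q)$.
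\end{lem}

\begin{proof}
Let $\Gamma=\langle g,h\rangle\le C_G(R)$. Let $\Delta$ be the normal closure of $g$ in $\Gamma$, and $Y=O^p(\Delta)$ the subgroup generated by its $p'$-elements. If $Y\le Z$, then $\Delta=Y\times O_p(\Delta)$ and we are done. We assume $Y\not\le Z$, and we will show that $x_\kappa$ extends to a larger subgroup of $Q$. This contradicts \eqref{vanish}.

\medskip

By Thompson's lemma \cite[Theorem 5.3.4]{Gor}, a $p'$-element which centralizes $R$ and $C_O(R)$ centralizes $O$, and so lies in $Z$. Hence $Y$ does not centralize $K$.

The group $K$ is normal in $N_G(R)$. Let $S\le Q_\kappa$ be the stabilizer of the $K$-orbit of $g$. By hypothesis, $S$ is transitive on this orbit. It commutes with $h$, and it commutes with $g$ modulo $K$. So $N=KS\Gamma$ is a group, in which the $p$-group $KS$ and the group $KY$ are normal. The subgroup $\hat Y=O^p(KY)$ contains $Y$ and is normal in $N$.

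Let $W$ be minimal among the normal subgroups of $N$ which lie in $K$ and are not centralized by $\hat Y$. Since $\hat Y$ is generated by $p'$-elements, it does not centralize $[W,\hat Y]$ \cite[Theorem 5.3.2]{Gor}. Therefore
\[
W=[W,\hat Y]\le\hat Y.
\]
Let $V=W/W_0$ be a chief factor of $N$. By minimality $\hat Y$ centralizes $W_0$, so $W_0\le Z(W)$. The group $V$ is elementary abelian, and the normal $p$-subgroup $KS$ acts trivially on it. In particular $V=[V,\hat Y]=[V,Y]$. It follows that $g$ acts non-trivially on $V$, as otherwise $\Delta$ would act trivially.

The derived group $W'$ is central in $W$ and killed by $p$. Since $p$ is odd, $w\mapsto w^p$ is a homomorphism $W\to W_0$. It is $\hat Y$-equivariant, so it kills $[W,\hat Y]=W$. Thus $W$ has exponent $p$.

\medskip

Choose $v\in[W,Y]$ not commuting with $g$, and then $u\in S$ with $g^u=g^v$. We have $u\notin R$, because $g^u\neq g$.

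On the vector space $W/W'$ the element $v$ acts trivially, so the action of $u$ commutes with that of $g$. It also commutes with that of $h$. Hence $u-1$ is a $\Gamma$-equivariant endomorphism of $W/W'$. Its image lies in $W_0/W'$, on which $Y$ acts trivially, so it kills $[W/W',Y]$. This shows that $[v,u]\in W'$.

Now $u$ centralizes $W'$, since it acts trivially on $W/Z(W)$. So $[v,u]$ commutes with $u$ and $v$, and has order dividing $p$. As $p$ is odd and $v^p=1$, the element $u'=uv^{-1}$ satisfies $(u')^p=u^p$.

By construction $u'$ centralizes $g$. Therefore $u^p\in C_Q(g)=R$. Moreover $u$ and $u'$ induce the same automorphism of $R$, as $v\in K$. So there is a homomorphism $R\langle u\rangle\to C_G(g)$ which is the identity on $R$ and sends $u$ to $u'$. The pull-back of $x_g$ extends $x_\kappa$ to $R\langle u\rangle$, as required.
\end{proof}

\begin{prop}\label{constrained}
For $B=kGe_\alpha$ as above, we have $\HHb^*(B)\simeq H^*(L)$.
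\end{prop}

\begin{proof}
Let $x\in\HH^*(B)$, let $Q$ be a $p$-subgroup of $G$ and $h\in C_G(Q)$. Consider a pair $(R,\kappa)\in\PP(Q)$ with $\tr_R^Q(x_\kappa)\neq0$, and let $K=C_O(R)$.

The group $O$ acts trivially on simple modules. So the function $g\mapsto\tau_M(hg)$ is constant on the orbits of the $p$-group $KQ_\kappa$ in $\kappa$. Each such orbit is a union of free $U_\kappa$-orbits, and their number is a power of $p$. Only those which consist of a single $U_\kappa$-orbit contribute to $c_M(h,\kappa)$. Let $\kappa_0$ be their union.

For $g\in\kappa_0$, Lemma \ref{group} shows that $g$ acts by the scalar $\alpha(g_{p'})$ on every composition factor of the restriction of $M$ to $\langle g,h\rangle$. Hence
\[
c_M(h,\kappa)=\tau_M(h)\sum_{g\in[\kappa_0]_{U_\kappa}}\alpha(g_{p'}).
\]
By Lemma \ref{expansion}, we get $T_M^Q(h,x)=\tau_M(h)\nu_Q$, for a class $\nu_Q\in H^*(Q)$ which depends neither on $M$ nor on $h$. The case $M=M_1$, $h=1$ shows that $\nu_Q$ is the restriction of
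\[
\nu=\frac{T_{M_1}^G(1,x)}{\dim M_1}\in H^*(G).
\]

Now let $h\in G$ be arbitrary, and take for $Q$ a Sylow $p$-subgroup of $C_G(h)$. By \eqref{components}, the classes $z_Mx$ and $\nu\cdot z_M$ have the same component at $h^{-1}$. So they are equal, and the natural algebra map $H^*(G)\to\HHb^*(B)$ is surjective.

On the other hand, $\HHb^*(B)$ surjects onto $H^*(B)$, and $H^*(B)$ contains $\res_PH^*(G)\simeq H^*(G)$. Comparing dimensions in each degree, we find $\HHb^*(B)\simeq H^*(G)\simeq H^*(L)$.
\end{proof}

\subsection{The Reynolds quotient of a $p$-solvable block}

We return to an arbitrary block $B$ of a finite group $G$.

\begin{theo}\label{solvable}
If $G$ is $p$-solvable, or if $P$ is normal in $G$, then $\bar\rho:\HHb^*(B)\to H^*(B)$ is an isomorphism.
\end{theo}

\begin{proof}
In both cases, $B$ is Morita equivalent to a twisted group algebra of a finite group $L$ such that $C_L(O_p(L))\le O_p(L)$, the group $P$ is a Sylow $p$-subgroup of $L$, and $\F=\F_P(L)$. For $p$-solvable groups this is the Fong--Reynolds reduction, in the precise form due to Puig (see \cite[Section 10.6]{Lin18}). For normal defect groups it is K\"ulshammer's theorem \cite{Kul}, with $L$ the semidirect product of $P$ by the inertial quotient.

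Propositions \ref{invariant} and \ref{constrained}, together with the stable elements theorem, give $\HHb^*(B)\simeq H^*(L)\simeq H^*(B)$. The surjection $\bar\rho$ is therefore bijective in each degree.
\end{proof}

\section{Defect groups of exponent $p$}

In this section $G$ is arbitrary. We show that, if $P$ has exponent $p$, all the terms of Lemma \ref{expansion} with $U_\kappa\neq1$ disappear.

\begin{lem}\label{split}
Assume that $P$ has exponent $p$. Let $Q\le P$ and let $(R,\kappa)\in\PP(Q)$ be such that $U_\kappa\ne1$. Then $\tr_R^Q(x_\kappa)=0$ for all $x\in\HH^*(B)$.
\end{lem}

\begin{proof}
Choose $u\in Q_\kappa\setminus R$, and put $S=R\langle u\rangle$ and $C=C_G(R)$. It is enough to show that $\tr_R^S(x_\kappa)=0$. Every element $u_1\in uR$ has order $p$, so that $S=R\rtimes\langle u_1\rangle$. If one of them centralizes $R$, we conclude by \eqref{vanish}. Otherwise $RC$ is normal of index $p$ in $N=SC$.

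Fix $g\in\kappa$ and let $N_g=C_N(g)$, which contains $R$. As $N$ preserves $\kappa$, we have $N=N_gC$. Since $x$ is a transfer from $P$, the Mackey formula writes $\res_{N_g}x_g$ as a sum of transfers from subgroups $H=N_g\cap{}^tP$. So it is a sum of classes $\tr_{RH}^{N_g}(\xi)$, with $\xi\in H^*(RH)$ and $H$ of exponent dividing $p$.

Consider one of these classes, and put $\eta=\res_R\xi$. Its restriction to the normal subgroup $R$ is $\sum_{n\in N_g/RH}{}^n\eta$. Every $n\in N$ acts on $R$ as some element of $S$ does. So the contribution of this class to $\tr_R^S(x_\kappa)$ is
\[
[N_g:RH]\,\tr_R^S(\eta).
\]
If the index is prime to $p$, then $H$ maps onto $N/RC$. Thus $H$ contains an element $u'$, of order $p$, which acts on $R$ as some $u_1\in uR$ does. There is a homomorphism $S\to RH$ which is the identity on $R$ and sends $u_1$ to $u'$. The pull-back of $\xi$ extends $\eta$ to $S$, and $\tr_R^S(\eta)=0$.
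\end{proof}

\begin{theo}\label{exponent}
If $P$ has exponent $p$, then $\bar\rho:\HHb^*(B)\to H^*(B)$ is an isomorphism.
\end{theo}

\begin{proof}
For $Q\le P$, let $\mu_Q(x)=\sum\theta_\kappa\tr_R^Q(x_\kappa)$, the sum being over the $(R,\kappa)\in[\PP(Q)]_Q$ with $U_\kappa=1$. Lemmas \ref{expansion}, \ref{coefficient} and \ref{split} give the exact equality
\[
T_M^Q(a,x)=\tau_M(a)\mu_Q(x)\qquad\text{for all }a\in I(Q).
\]
As in the proof of Theorem \ref{retraction}, we have $\res_Q\mu_P(x)=\mu_Q(x)$, and the $\mu_Q(x)$ are compatible with the isomorphisms of $\F$. So $\mu_P(x)$ is stable, and it is equal to $\rho(x)$ by uniqueness.

If $\rho(x)=0$, all these traces vanish. By \eqref{components} we get $i\res_P(z_Mx)=0$, hence $z_Mx=0$ for all $M$.
\end{proof}

Together with Theorem \ref{solvable} and Proposition \ref{invariant}, this proves Theorem \ref{main}. When the hypothesis holds on one side only, we still have:

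\begin{cor}
Let $B$ be as in Theorem \ref{main}, and let $B'$ be any block derived equivalent to $B$. Then $H^*(B')$ is an algebra retract of $H^*(B)$, with kernel contained in $\Emb(H^*(B))$. In particular $H^*(B')\simeq H^*(B)$ if $H^*(B)$ has no embedded primes.
\end{cor}

\begin{proof}
We have $H^*(B)\simeq\HHb^*(B')$. Apply Theorem \ref{retraction} and Proposition \ref{kernel} to $B'$.
\end{proof}

The restriction to odd primes is necessary in Theorem \ref{solvable}.

\begin{exem}\label{two}
Let $p=2$ and $B=kG$, where $G=\mathrm{SL}_2(3)=Q_8\rtimes\langle t\rangle$. The spaces $H^3(G)=H^3(Q_8)$ and $H^3(Z(Q_8))$ have dimension one. The transfer $H^3(Z(Q_8))\to H^3(Q_8)$ is bijective, as one sees on the covering $S^3/Z(Q_8)\to S^3/Q_8$. Fix a generator $\xi$ of $H^3(Q_8)$.

For $j=0,1,2$, the conjugacy class of $t^j$ is a single $Q_8$-orbit. So there is $x_j\in\HH^3(B)$, supported on this class, such that $T_\chi^{Q_8}(1,x_j)=\chi(t^j)\xi$ for each of the three characters $\chi:G\to k^\times$. By \eqref{components}, the $x_j$ are linearly independent in $\HHb^3(B)$, whereas $\dim H^3(B)=1$.
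\end{exem}

For odd primes we know no such example, and we expect the following.

\begin{conj}\label{conj}
If $p$ is odd, then $\bar\rho:\HHb^*(B)\to H^*(B)$ is an isomorphism for every block $B$.
\end{conj}

This would answer Question \ref{mainq} for all odd primes. By Lemma \ref{coefficient}, the only terms of Lemma \ref{expansion} left to understand are those for which $U_\kappa\neq1$ and $e_R$ is not nilpotent.

\end{document}
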